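\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\II{\mathbb{I}}
\def\RR{\mathbb{R}}
\def\dd{{\rm d}}
\def\eop{\hfill$\square$}

\begin{document}
\title{On the One-Step MLE for the Hidden Telegraph Process:
a Pathwise Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-state Markov process with unknown transition rates is observed in white
Gaussian noise. Khasminskii and Kutoyants showed that, if the process switches
fast enough, one scoring step from a method of moments estimator gives a
consistent and asymptotically normal estimator-process, whose limit covariance
is the inverse Fisher information. We give a short proof of this theorem which
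needs no condition on the speed of switching. It rests on one inequality for
linear ordinary differential equations, which bounds the parameter derivatives
of the filter by a non-random constant.
\end{abstract}

\section{Introduction}

Suppose that we observe a trajectory of the process
\begin{equation}
\label{model}
\dd X_t=Y(t)\,\dd t+\dd W_t,\qquad X_0=0,\qquad 0\leq t\leq T.
\end{equation}
The noise $W$ is a standard Wiener process. The hidden signal $Y$ is a
stationary Markov process, independent of $W$, which jumps from $y_1$ to
$y_2\neq y_1$ at rate $\lambda$ and back at rate $\mu$. The states are known.
The parameter $\vartheta=(\lambda,\mu)$ is unknown and belongs to
$\Theta=(c_0,c_1)^2$, where $0<c_0<c_1$.

Khasminskii and Kutoyants \cite{KK18} estimate $\vartheta$ by the method of
moments on a learning interval $[0,T^\delta]$, $\frac12<\delta<1$, and correct
this value by one scoring step based on the later observations. Their main
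result, Theorem~2, says that the resulting {\it one-step MLE-process} is
consistent and asymptotically normal with the efficient covariance, provided
that
\begin{equation}
\label{fast}
\frac{c_0}{(y_1-y_2)^2}>\frac{13}{4}.
\end{equation}
(All our references to statements and proofs in \cite{KK18} are to the
preprint.) The derivatives of the filter in $\vartheta$ are treated there as
solutions of stochastic equations with multiplicative noise, and \eqref{fast}
keeps their moments bounded. The law of large numbers for the information
matrix draws on three further results: existence of an invariant measure, a
mixing rate for diffusions and a moment inequality for mixing processes.

Our aim is to prove the same theorem, for the same estimator, without these
tools and without \eqref{fast}. The noise enters the equation for the log-odds
of the filter additively, so it disappears on differentiation in $\vartheta$.
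The derivatives solve ordinary equations $w'=-kw+f$. Both $k$ and $f$ are
unbounded, but $|f|\leq Ck$, and so $w$ is bounded by a constant, whatever the
observed path. The same remark shows that the derivatives forget their initial
values. From probability theory we need only the filtering equation, the
innovation theorem, Birkhoff's theorem and elementary It\^o calculus.

The one-step correction goes back to Le Cam \cite{LC56}. Its form in
\cite{KK18} comes from \cite{KU15} and \cite{Kut17}; see also the survey
\cite{Kut20}. Chigansky \cite{Ch09} studied the MLE of a scalar parameter of a
hidden finite chain, using the stochastic flow estimates of \cite{CvH07} and
negative moments of the filter. For a much wider class of models, Cheng
\cite{Che26} has recently obtained $L^q$ bounds and forgetting for two
derivatives of the filter, by means of score representations, bounds on third
derivatives and central differences. Neither of these two works assumes fast
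switching, so it is no surprise that \eqref{fast} can be dropped. Our point is
that for two states no moment estimates for the filter are needed at all.

Several ingredients are borrowed. Solving the filtering equation path by path
is an idea of Clark \cite{Cl78}. The distance between log-odds is Hilbert's
projective metric, brought into filtering by Atar and Zeitouni \cite{AZ97}, and
the coefficient $k$ occurs in the stability analysis of \cite{BCL04}. The
closest work in method is that of Cohen and Fausti \cite{CF23}, who use
log-odds coordinates to obtain pathwise contraction and pathwise error bounds
for approximate filters. Inequality \eqref{tanh} below is a two-state case of
their contraction theorem, and we include its short proof. What we add is the
use of the domination $|f|\leq Ck$ in the equations for the derivatives, and
the proof of the theorem built on it.

\section{Problem statement and auxiliary results}

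The true value is $\vartheta_0=(\lambda_0,\mu_0)\in\Theta$, and $\Pb$, $\Ex$
refer to it. We put $a=\lambda_0+\mu_0$, $b=y_1-y_2$ and
$\bar\Theta=[c_0,c_1]^2$. Vectors are columns, a star denotes transposition and
a dot denotes differentiation in $\vartheta$. The constants $C$ are non-random.
They depend only on $c_0,c_1,y_1,y_2$ and, in Section~3, on $\vartheta_0$.

Let ${\cal F}_t^X=\sigma(X_s,\,0\leq s\leq t)$ and
\[
\pi(\vartheta,t)=\Pb_\vartheta\left(Y(t)=y_1\,|\,{\cal F}_t^X\right),\qquad
m(\vartheta,t)=y_2+b\,\pi(\vartheta,t).
\]
We use two classical facts (see \cite{W65} and \cite{LS01}, Chapter~9 and
Theorem~7.12). The filter $\pi=\pi(\vartheta,t)$ is the unique solution of
\begin{equation}
\label{wonham}
\dd\pi=\left[\mu(1-\pi)-\lambda\pi\right]\dd t
+b\,\pi(1-\pi)\left[\dd X_t-(y_2+b\pi)\,\dd t\right]
\end{equation}
with $\pi(\vartheta,0)=\mu/(\lambda+\mu)$. Under $\Pb$, the innovation process
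\begin{equation}
\label{innov}
\bar W_t=X_t-X_0-\int_0^t m(\vartheta_0,s)\,\dd s
\end{equation}
is an ${\cal F}_t^X$-Wiener process. The Fisher information matrix is the
stationary value
\begin{equation}
\label{fisher}
\II(\vartheta_0)=\lim_{t\to\infty}
\Ex\,\dot m(\vartheta_0,t)\,\dot m(\vartheta_0,t)^*,
\end{equation}
whose existence will be proved in Section~4.

We now rewrite \eqref{wonham} for the log-odds. Put
\[
p(x)=\frac{e^x}{1+e^x},\qquad
g(x)=\begin{pmatrix}-1-e^{x}\\ 1+e^{-x}\end{pmatrix},\qquad
Z_t=bX_t-\frac{y_1^2-y_2^2}{2}\,t
\]
and consider, for $\lambda,\mu>0$ and a fixed continuous path $X$, the equation
\begin{equation}
\label{logit}
\dd\ell_t=\vartheta^*g(\ell_t)\,\dd t+\dd Z_t .
\end{equation}
For $V=\ell-Z$ this is the ordinary equation $V'=\vartheta^*g(V+Z_t)$. Its
right-hand side is smooth in $(\vartheta,V)$ and decreasing in $V$. In
particular $VV'\leq|V|\,|\vartheta^*g(Z_t)|$, which rules out explosion. Hence
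every initial condition gives a unique solution for all later times, and this
solution can be differentiated in $\vartheta$ by the usual rules for ordinary
equations.

Let $\ell_t(\vartheta)$ be the solution with $\ell_0=\ln(\mu/\lambda)$. We have
$p'=p(1-p)$, $p''=(1-2p)p'$ and $\vartheta^*g=\mu/p-\lambda/(1-p)$, so by
It\^o's formula $p(\ell_t)$ satisfies \eqref{wonham}. Thus
\begin{equation}
\label{m}
m(\vartheta,t)=y_2+b\,p\left(\ell_t(\vartheta)\right).
\end{equation}
This adapted version of $m$ is defined for all $\vartheta$ simultaneously, and
we may substitute a random value for $\vartheta$.

The restoring force in \eqref{logit} is measured by
\[
k(x)=-\vartheta^*g'(x)=\lambda e^{x}+\mu e^{-x}.
\]
For all $\vartheta\in\bar\Theta$ and $x\in\RR$ we clearly have
\begin{equation}
\label{dom}
k(x)\geq 2c_0\cosh x\geq 2c_0,\qquad |g(x)|+|g'(x)|+|g''(x)|\leq C\,k(x).
\end{equation}

It is convenient to let the stationary process $Y$, the Wiener process $W$ and
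with them $X$ run over the whole real line. Negative times are not used by any
estimator. Let ${\cal G}_t$ and ${\cal G}^t$ be the $\sigma$-algebras generated
by the variables $Y(r)$, $W_r-W_t$ with $r\leq t$ and with $r\geq t$
respectively. We need the following elementary properties.
\begin{enumerate}
\item The mean and the variance of $Y(t)$ are
\[
\bar Y=\frac{\mu_0y_1+\lambda_0y_2}{a},\qquad D=(\bar Y-y_1)(y_2-\bar Y)>0 .
\]
The function $y\mapsto y-\bar Y$ is an eigenfunction of the generator of $Y$
with eigenvalue $-a$. Therefore, for $s\leq t$,
\begin{equation}
\label{eigen}
\Ex\left(Y(t)-\bar Y\,|\,{\cal G}_s\right)=e^{-a(t-s)}\left(Y(s)-\bar Y\right).
\end{equation}

\item If $s\leq t$, $\xi\in L^2({\cal G}_s)$ and $\eta\in L^2({\cal G}^t)$, then
\begin{equation}
\label{mix}
\left|{\rm Cov}(\xi,\eta)\right|\leq
e^{-a(t-s)}\sqrt{{\rm Var}\,\xi\;{\rm Var}\,\eta}.
\end{equation}
Indeed, by the Markov property $\Ex(\eta-\Ex\eta\,|\,{\cal G}_t)$ is a centred
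function of $Y(t)$. As $Y(t)$ takes two values, this function is
$c\,(Y(t)-\bar Y)$ with $c^2D\leq{\rm Var}\,\eta$. It remains to apply
\eqref{eigen} and the Cauchy--Schwarz inequality.

\item The increments of $X$ are stationary. By \eqref{mix} they are mixing
under time shifts, and hence ergodic.
\end{enumerate}

\section{Method of moments estimator}

We recall the preliminary estimator of \cite{KK18}. For an integer $n\geq1$ let
\[
S_n=\frac1n\sum_{i=0}^{n-1}
\begin{pmatrix}X_{i+1}-X_i\\ (X_{i+1}-X_i)^2-1\end{pmatrix},
\]
and for $\alpha>0$ let
\[
\Phi(\alpha)=\frac1\alpha-\frac{1-e^{-\alpha}}{\alpha^2}
=\int_0^1(1-r)\,e^{-\alpha r}\,\dd r .
\]
The integral shows that $\Phi'<0$. If the equation
\begin{equation}
\label{root}
z=x^2+2(x-y_1)(y_2-x)\,\Phi(\alpha)
\end{equation}
has a unique root $\alpha\in[2c_0,2c_1]$, call it $\beta(x,z)$. Otherwise put
$\beta(x,z)=c_0+c_1$. The estimator is
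\[
\hat\vartheta_n=H(S_n),\qquad
H(x,z)=\frac{\beta(x,z)}{y_2-y_1}\begin{pmatrix}x-y_1\\ y_2-x\end{pmatrix}.
\]

\begin{theorem}
\label{T1}
For every $\vartheta_0\in\Theta$ there is a constant $C$ such that
$\Ex\,|\hat\vartheta_n-\vartheta_0|^2\leq C/n$ for all $n\geq1$.
\end{theorem}

{\bf Proof.} By \eqref{eigen} the covariance function of $Y$ is $De^{-a|t|}$,
so the mean of $S_n$ is $\bar S=(\bar Y,\ \bar Y^2+2D\Phi(a))$. The summands of
$S_n$ are stationary and square integrable, and by \eqref{mix} their
covariances decrease geometrically. Hence $\Ex\,|S_n-\bar S|^2\leq C/n$.

At the point $(x,z)=\bar S$ the root of \eqref{root} is $a\in(2c_0,2c_1)$,
which gives $H(\bar S)=\vartheta_0$. Since $D\Phi'(a)\neq0$, the map $H$ is
smooth near $\bar S$. It grows at most linearly, because $\beta$ is bounded.
Therefore $|H(S)-\vartheta_0|\leq C|S-\bar S|$ for all $S\in\RR^2$, and the
theorem follows. \eop

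In the next section we use only that $\sqrt n\,(\hat\vartheta_n-\vartheta_0)$
is bounded in probability. For this the values of $H$ outside a neighbourhood
of $\bar S$ are irrelevant, so one may equally admit all positive roots of
\eqref{root}. One may also allow any initial value $X_0$ independent of $(Y,W)$
and take $X_n/n$ as the first coordinate of $S_n$, which adds only the term
$X_0/n$.

\section{One-step MLE}

Fix $\delta\in(\frac12,1)$ and let $\bar\vartheta$ be the point of $\bar\Theta$
nearest to $\hat\vartheta_{\lfloor T^\delta\rfloor}$. For $T^\delta<t\leq T$
the one-step MLE-process is
\begin{equation}
\label{os}
\vartheta^\star_{t,T}=\bar\vartheta+\frac1t\,\II_t(\bar\vartheta)^{-1}
\int_{T^\delta}^t\dot m(\bar\vartheta,s)
\left[\dd X_s-m(\bar\vartheta,s)\,\dd s\right],
\end{equation}
where
\[
\II_t(\vartheta)=\frac1t\int_{T^\delta}^t
\dot m(\vartheta,s)\,\dot m(\vartheta,s)^*\,\dd s .
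\]
The integrand in \eqref{os} is adapted, since $\bar\vartheta$ is
${\cal F}^X_{T^\delta}$-measurable. If $\II_t(\bar\vartheta)$ is singular, we
put $\vartheta^\star_{t,T}=\bar\vartheta$. This convention and the projection
on $\bar\Theta$ serve only to define the estimator of \cite{KK18} on every
path. They act on events whose probability tends to zero (by Theorem~\ref{T1}
and \eqref{info} below), so any other convention gives the same limits. We
write $\vartheta_T^\star(\tau)=\vartheta^\star_{\tau T,T}$.

\begin{theorem}
\label{T2}
Let $\vartheta_0\in\Theta$ and $\delta\in(\frac12,1)$. Then the limit
\eqref{fisher} exists and is positive definite. For every $\tau\in(0,1]$ and
$\nu>0$ we have, as $T\to\infty$,
\begin{equation}
\label{cons}
\Pb\left\{\left|\vartheta_T^\star(\tau)-\vartheta_0\right|>\nu\right\}
\longrightarrow0
\end{equation}
and
\begin{equation}
\label{an}
\sqrt{\tau T}\left(\vartheta_T^\star(\tau)-\vartheta_0\right)
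\Longrightarrow{\cal N}\left(0,\II(\vartheta_0)^{-1}\right).
\end{equation}
\end{theorem}

The proof uses four lemmas. The first two involve no probability.

\begin{lemma}
\label{L1}
Let $w'=-\kappa w+f$ on $[s,t]$, where the scalar function $\kappa$ and the
vector function $f$ are continuous, $\kappa\geq2c_0$ and $|f|\leq A\kappa$ for
a constant $A$. Then
\[
|w_t|\leq e^{-2c_0(t-s)}|w_s|+A .
\]
\end{lemma}

{\bf Proof.} Put $K_r=\exp\{-\int_r^t\kappa_v\,\dd v\}$. Then
$w_t=K_sw_s+\int_s^tK_rf_r\,\dd r$ and
$\int_s^tK_r\kappa_r\,\dd r=1-K_s\leq1$. \eop

\begin{lemma}
\label{L2}
For every continuous path $X$, all $t\geq0$ and all $\vartheta\in\bar\Theta$,
\[
|\dot\ell_t(\vartheta)|+|\ddot\ell_t(\vartheta)|
+|\dot m(\vartheta,t)|+|\ddot m(\vartheta,t)|\leq C .
\]
\end{lemma}

{\bf Proof.} Let $u=\dot\ell$ and $U=\ddot\ell$. Their initial values are
derivatives of $\ln(\mu/\lambda)$ and are bounded on $\bar\Theta$. Since $Z$
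does not depend on $\vartheta$, differentiation of \eqref{logit} gives
\begin{align}
\label{u}
u'&=-k(\ell)\,u+g(\ell),\\
\label{U}
U'&=-k(\ell)\,U+g'(\ell)\,u^*+u\,g'(\ell)^*
+\left(\vartheta^*g''(\ell)\right)uu^* .
\end{align}
By \eqref{dom}, Lemma~\ref{L1} applies to \eqref{u} and yields $|u|\leq C$. The
last three terms of \eqref{U} are then bounded by $Ck(\ell)$, and
Lemma~\ref{L1} yields $|U|\leq C$. Finally, by \eqref{m},
\[
\dot m=b\,p'(\ell)\,u,\qquad \ddot m=b\,p''(\ell)\,uu^*+b\,p'(\ell)\,U,
\]
and $p'$, $p''$ are bounded. \eop

In the next two lemmas $\vartheta=\vartheta_0$.

\begin{lemma}
\label{L3}
The limit \eqref{fisher} exists, and almost surely
\[
J_t:=\frac1t\int_0^t\dot m(\vartheta_0,s)\,\dot m(\vartheta_0,s)^*\,\dd s
\longrightarrow\II(\vartheta_0),\qquad t\to\infty .
\]
\end{lemma}

{\bf Proof.} We compare $(\ell,u)$ with the solution started at time $-\infty$.
Two different solutions $\ell^1>\ell^2$ of \eqref{logit} on $[s,\infty)$ never
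meet, and by \eqref{dom} their difference $\rho$ satisfies
\[
\rho'=-\int_{\ell^2}^{\ell^1}k(x)\,\dd x
\leq-2c_0\left(\sinh\ell^1-\sinh\ell^2\right)\leq-4c_0\sinh\frac\rho2 .
\]
In other words $\left(\ln\tanh(\rho/4)\right)'\leq-2c_0$. Whatever the initial
values, we get
\begin{equation}
\label{tanh}
\tanh\frac{|\ell^1_t-\ell^2_t|}{4}\leq e^{-2c_0(t-s)},\qquad t\geq s.
\end{equation}
It follows that the solution started from $0$ at time $s$ converges locally
uniformly, as $s\to-\infty$, to a solution $\tilde\ell$ of \eqref{logit} on
$\RR$, and that $\gamma_t:=|\ell_t-\tilde\ell_t|\to0$ as $t\to\infty$. Put
\[
\tilde u_t=\int_{-\infty}^t
\exp\left\{-\int_r^tk(\tilde\ell_v)\,\dd v\right\}g(\tilde\ell_r)\,\dd r,
\qquad h_t=b\,p'(\tilde\ell_t)\,\tilde u_t .
\]
As in Lemma~\ref{L1}, the integral converges absolutely and
$|\tilde u_t|\leq C$. Moreover,
\begin{equation}
\label{ut}
\tilde u'=-k(\tilde\ell)\,\tilde u+g(\tilde\ell).
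\end{equation}
By construction $h_t$ is a measurable function of the increments
$(X_{t+r}-X_t,\ r\leq0)$, and this function is the same for all $t$. Hence the
bounded continuous process $h$ is stationary and ergodic.

By \eqref{u} and \eqref{ut}, the bounded difference $w=u-\tilde u$ solves
$w'=-k(\ell)\,w+f$ with
\[
f=g(\ell)-g(\tilde\ell)-\bigl[k(\ell)-k(\tilde\ell)\bigr]\tilde u .
\]
Since $|e^{\pm\ell}-e^{\pm\tilde\ell}|\leq(e^{\gamma}-1)\,e^{\pm\ell}$, we have
$|f|\leq C(e^{\gamma}-1)\,k(\ell)$. Lemma~\ref{L1} on the interval $[t/2,t]$
now shows that $w_t\to0$. Thus $\dot m(\vartheta_0,t)-h_t\to0$ on every path.
By bounded convergence the limit \eqref{fisher} exists and equals
$\Ex\,h_0h_0^*$, and Birkhoff's theorem for $hh^*$ completes the proof. \eop

\begin{lemma}
\label{L4}
The matrix $\II(\vartheta_0)$ is positive definite.
\end{lemma}

{\bf Proof.} Suppose that $v^*\II(\vartheta_0)\,v=\Ex\,(v^*h_t)^2=0$ for some
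$v=(v_1,v_2)\neq0$. As $bp'$ does not vanish and $\tilde u$ is continuous,
almost surely $v^*\tilde u_t=0$ for all $t$. Then \eqref{ut} gives
$v^*g(\tilde\ell_t)=0$ for all $t$. The function
$v^*g(x)=(1+e^{-x})(v_2-v_1e^x)$ has at most one zero, so $\tilde\ell$ is
constant. This is impossible, since by \eqref{logit} its quadratic variation on
$[0,1]$ is $b^2>0$. \eop

{\bf Proof of Theorem \ref{T2}.} Let $t=\tau T$, where $T$ is so large that
$t>T^\delta$, and let $\varepsilon=\bar\vartheta-\vartheta_0$. By
Theorem~\ref{T1} we have $|\varepsilon|^2=O_{\Pb}(T^{-\delta})$, and
$\Ex|\varepsilon|^2\to0$ because $\varepsilon$ is bounded. Put
\[
q_s=m(\vartheta_0,s)-m(\bar\vartheta,s)+\dot m(\bar\vartheta,s)^*\varepsilon .
\]
Lemma~\ref{L2} and Taylor's formula on the convex set $\bar\Theta$ give, on
every path,
\begin{equation}
\label{taylor}
|\dot m(\bar\vartheta,s)-\dot m(\vartheta_0,s)|\leq C|\varepsilon|,\qquad
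|q_s|\leq C|\varepsilon|^2 .
\end{equation}
Hence $|\II_t(\bar\vartheta)-J_t|\leq C(|\varepsilon|+T^\delta/t)$, and by
Lemma~\ref{L3}
\begin{equation}
\label{info}
\II_t(\bar\vartheta)\longrightarrow\II(\vartheta_0)\quad\mbox{in probability.}
\end{equation}
By Lemma~\ref{L4} the matrix $\II_t(\bar\vartheta)$ is therefore invertible
with probability tending to one. When it is, substitution of \eqref{innov} into
\eqref{os} gives the identity
\begin{equation}
\label{id}
t\,\II_t(\bar\vartheta)\left(\vartheta^\star_{t,T}-\vartheta_0\right)=M_t+R_t,
\qquad M_t=\int_0^t\dot m(\vartheta_0,s)\,\dd\bar W_s,
\end{equation}
where
\[
R_t=-M_{T^\delta}
+\int_{T^\delta}^t\left[\dot m(\bar\vartheta,s)-\dot m(\vartheta_0,s)\right]
\dd\bar W_s+\int_{T^\delta}^t\dot m(\bar\vartheta,s)\,q_s\,\dd s .
\]
By Lemma~\ref{L2} and \eqref{taylor}, the second moments of the first two terms
of $R_t$ are at most $CT^\delta$ and $CT\,\Ex|\varepsilon|^2$, and the third
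term is at most $CT|\varepsilon|^2=O_{\Pb}(T^{1-\delta})$ in norm. Since
$\frac12<\delta<1$, we obtain $R_t/\sqrt t\to0$ in probability.

The integrand of $M$ is bounded, so for every $v\in\RR^2$ the exponential
martingale gives
\[
\Ex\exp\left\{\frac{i\,v^*M_t}{\sqrt t}+\frac12\,v^*J_tv\right\}=1 .
\]
Here $J_t$ is bounded and tends to $\II(\vartheta_0)$. By bounded convergence
$\Ex\exp\{i\,v^*M_t/\sqrt t\}$ tends to
$\exp\{-\frac12v^*\II(\vartheta_0)v\}$, that is,
$M_t/\sqrt t\Rightarrow{\cal N}(0,\II(\vartheta_0))$. Together with
\eqref{info}, \eqref{id} and Slutsky's lemma this proves \eqref{an}, and
\eqref{an} implies \eqref{cons}. \eop

\section{Discussions}

The proof also gives the functional limit announced in the last section of
\cite{KK18}. Fix $\tau_*\in(0,1)$. By Doob's inequality the bounds on $R_t$
hold for the supremum over $t\in[\tau_*T,T]$, and the convergence \eqref{info}
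is uniform on this interval. Continuous martingales starting from zero whose
brackets at each time $\tau$ converge in probability to $\tau\II(\vartheta_0)$
converge weakly to a Wiener process with covariance matrix $\II(\vartheta_0)$
(\cite{EK86}, Theorem~7.1.4). By Lemma~\ref{L3} this applies to
$M_{\tau T}/\sqrt T$. Hence, by \eqref{id}, the process
\[
\tau\sqrt T\;\II(\vartheta_0)^{1/2}
\left(\vartheta^\star_T(\tau)-\vartheta_0\right),\qquad \tau_*\leq\tau\leq1,
\]
converges weakly to a standard two-dimensional Wiener process restricted to
$[\tau_*,1]$.

The method of moments plays no special role in Section~4. The argument works
for any ${\cal F}^X_{T^\delta}$-measurable preliminary estimator with values in
$\bar\Theta$ and error $o_{\Pb}(T^{-1/4})$.

The number of states does matter. With two states the filter is scalar, and the
single coefficient $k$ dominates all the source terms in \eqref{u} and
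\eqref{U}. We do not claim non-random bounds for larger chains, for which
moment bounds are available in \cite{Ch09} and \cite{Che26}.

\end{document}
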